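\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\Sz}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem*{thmprime}{Theorem 1$'$}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\title[Extremality of Szeg\H{o} projections on Heisenberg groups]{A short proof of the extremality of Szeg\H{o} projections on Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Dall'Ara and Lamel that Heisenberg groups minimize the $L^p$ norm of the Szeg\H{o} projection. For compact CR submanifolds of $\C^N$, the proof needs neither estimates for $\ol\partial_b$ nor pseudoconvexity.
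\end{abstract}

\maketitle

\section{Introduction}

On the boundary $M$ of a smooth domain in $\C^{n+1}$, the Szeg\H{o} projection $\Sz$ is the orthogonal projection of $L^2(M)$ onto the solutions of the tangential Cauchy--Riemann equations. If the domain is bounded and strongly pseudoconvex, $\Sz$ is a singular integral operator \cite{BS76,PS77}. Near the diagonal, its kernel resembles that of the Szeg\H{o} projection $\Sz_n$ of the Heisenberg group
\[
\Hn=\{(z,w)\in\C^n\times\C\colon \imag w=|z|^2\},
\]
which carries Lebesgue measure in the coordinates $(z,\real w)$.

Dall'Ara and Lamel \cite{DL22} turned this resemblance into an inequality between $L^p$ operator norms. It holds on abstract CR manifolds under a compactness condition, their property C, which is recalled in Section \ref{sec:basics}. The purpose of this note is to give a simpler proof of their theorem, in the following slightly stronger form.

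\begin{thm}\label{thm:intro}
Let $M$ be a $(2n+1)$-dimensional CR manifold of hypersurface type with a smooth positive measure. Assume that either
\begin{enumerate}
\item[(a)] $M$ satisfies property C at a strongly pseudoconvex point, or
\item[(b)] $M$ is a compact CR submanifold of some $\C^N$.
\end{enumerate}
Then $\|\Sz\|_{p\to p}\geq\|\Sz_n\|_{p\to p}$ for every $p\in[1,\infty]$.
\end{thm}

Case (a) is Theorem 1$'$ of \cite{DL22}. Case (b) is obtained there for pseudoconvex $M$, by deducing property C from Kohn's subelliptic estimates \cite{Koh85} and Baracco's closed range theorem \cite{Bar12}. We use neither of these results.

The idea is to split $L^2(\Hn)$ before doing any analysis. Let $J_\lambda$ shrink a function on $\Hn$ to scale $1/\lambda$ and place it on $M$. The functions $f$ for which $\Sz J_\lambda f-J_\lambda\Sz_nf\to0$ in $L^2$ form a closed subspace. It is therefore enough to test two explicit families: derivatives of test functions, which span the kernel of $\Sz_n$, and Cauchy--Szeg\H{o} kernels, which span its range. An integration by parts handles the first family, and property C handles the second. In case (b) we simply write down rational functions on $M$ that approximate the transplanted kernels. The theorem then follows from H\"older's inequality, for all $p$ at once.

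We add some remarks on earlier work.
\begin{enumerate}
\item Three ideas come from \cite{DL22}: the parabolic rescaling, the application of property C to transplanted CR functions of bounded energy, and the choice of a farthest point in case (b). The proof there extracts a weak limit of the rescaled projections and then identifies it. This involves a second localization scale, a dense class of rapidly decreasing CR functions, and a term-by-term energy computation. Here these steps are replaced by the splitting above and the single estimate \eqref{eq:commute}.
\item Lemma \ref{lem:fs} is the normal form of Folland and Stein \cite{FS74}, with the measure normalized as well. Lemma \ref{lem:density} is a variant of the classical reproducing property of the Cauchy--Szeg\H{o} kernel \cite{KV71}, \cite[Chapter XII]{Ste93}; the partial Fourier transform in its proof is the standard tool, also used in \cite{DL22}. The peak function in Lemma \ref{lem:peak} is classical too. All three lemmas are proved in full.
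\item Transplantation of $L^p$ bounds by scaling is an established technique; see \cite{KST82} and, for CR spheres, \cite{Mar17}. When $\Box_b$ has closed range, microlocal methods give a much finer description of $\Sz$ near strongly pseudoconvex points \cite{BS76,HM17}.
\end{enumerate}

Section \ref{sec:basics} fixes the definitions, Section \ref{sec:prelim} contains the three lemmas, and Section \ref{sec:proof} proves the theorem. For case (a), one may skip Lemma \ref{lem:peak} and Step 3 of Section \ref{sec:proof}.

\section{Weighted CR manifolds and their Szeg\H{o} projections}\label{sec:basics}

Let $n\geq1$. A \emph{CR manifold} (of hypersurface type) is a smooth $(2n+1)$-manifold $M$ without boundary, with an involutive rank $n$ subbundle $T_{1,0}M\subset\C TM$ that meets its conjugate $T_{0,1}M$ only in zero. It is a \emph{CR submanifold} of $\C^N$ if it is smoothly embedded there and $T_{1,0}M=\C TM\cap T_{1,0}\C^N$. Real hypersurfaces of $\C^{n+1}$ are examples. A point $x_0$ is \emph{strongly pseudoconvex} if some purely imaginary covector $\theta$ at $x_0$ annihilates $T_{1,0}M\oplus T_{0,1}M$ and satisfies $\theta([\ol L,L])>0$ for all sections $L$ of $T_{1,0}M$ with $L(x_0)\neq0$.

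A \emph{weighted} CR manifold $(M,\nu)$ carries in addition a measure $\nu$ with smooth positive density. Let $\CR^2(M)$ be the closed subspace of $L^2(M,\nu)$ on which every smooth section of $T_{0,1}M$ vanishes in the sense of distributions, and let $\Sz$ be the orthogonal projection onto it. We write $N_p(M,\nu)=\|\Sz\|_{p\to p}\in[0,\infty]$ for the best constant in
\[
\|\Sz f\|_p\leq N_p(M,\nu)\|f\|_p\qquad(f\in L^2\cap L^p).
\]

The model $\Hn$ is $\C^n_z\times\R_t$ with Lebesgue measure $\sigma$ and with $T_{1,0}\Hn$ spanned by the fields $Z_j=\partial_{z_j}+i\ol z_j\partial_t$. We set
\[
\tau=|z|^2-it,\qquad r=|\tau|^{1/2},\qquad \Phi_\lambda(z,t)=(\lambda z,\lambda^2t).
\]
Then $\ol Z_j\tau=0$ and $r\circ\Phi_\lambda=\lambda r$, and $\Phi_\lambda$ has Jacobian $\lambda^{2n+2}$.

\begin{dfn}[Property C, \cite{DL22}]
The manifold $(M,\nu)$ satisfies property C at $x_0$ if $x_0$ has a precompact open neighborhood $B$ with the following property. The map $u\mapsto1_B(1-\Sz)u$ sends each subset of $C_c^\infty(B)$ on which $\|u\|_2^2+\|\ol\partial_bu\|_2^2$ is bounded to a precompact subset of $L^2(B)$.
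\end{dfn}

The Hermitian metric used to measure $\ol\partial_bu$ does not matter, since $B$ is precompact. In this notation the theorem reads as follows.

\begin{thmprime}
If $(M,\nu)$ satisfies \textup{(a)} or \textup{(b)}, then $N_p(M,\nu)\geq N_p(\Hn,\sigma)$ for all $p\in[1,\infty]$.
\end{thmprime}

Below, $c$ and $C$ are positive constants that may change from line to line and never depend on $\lambda$. We write $a\cdot z=\sum_ja_jz_j$, and $\nabla_z$ is the gradient in $(\real z,\imag z)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Volume-preserving Folland--Stein coordinates}

\begin{lem}\label{lem:fs}
A strongly pseudoconvex point $x_0$ has a neighborhood $\Omega$ with coordinates $(z,t)$ centered at $x_0$, in which $\nu=\sigma$ and $T_{1,0}M$ has a frame $L_j=Z_j+E_j$ with
\[
E_jz_k=O(r),\qquad E_j\ol z_k=O(r),\qquad E_jt=O(r^2).
\]
\end{lem}

\begin{proof}
Integrating the density of $\nu$ along one variable gives a chart in which $\nu$ is Lebesgue measure. After a real linear change there is a frame with $L_j=\partial_{z_j}$ at the origin. By Taylor's formula, the first two conditions hold and
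\[
L_jt=\sum_k\bigl(a_{jk}z_k+(b_{jk}+ih_{jk})\ol z_k\bigr)+O(r^2),
\]
with $b$ and $h$ Hermitian. Involutivity gives $[L_j,L_k]t=0$ at the origin, so $a$ is symmetric. Replacing $t$ by $t-\real\sum a_{jk}z_jz_k-\sum b_{jk}z_j\ol z_k$ removes $a$ and $b$. Since $[\ol L_k,L_j]t=2ih_{jk}$ at the origin, $h$ is definite. Changing the sign of $t$ if needed, we make $h$ the identity by a complex linear change of $z$ and of the frame. All these changes have constant Jacobian, so $\nu=c\sigma$. A final dilation $\Phi_s$, with the frame rescaled accordingly, gives $c=1$.
\end{proof}

\subsection{A spanning family of kernels}

Let $\cP$ be the set of holomorphic polynomials $P$ on $\C^n$ of degree at most two such that $\real P(z)+|z|^2\geq c(1+|z|^2)$ for some $c>0$. It is an open convex subset of a finite-dimensional complex vector space. Put
\[
k_P=(P(z)+\tau)^{-n-1}\qquad(P\in\cP).
\]
We have $|P+\tau|\geq c(1+|z|^2)$, and hence $|t|\leq|P+\tau|+|P|+|z|^2\leq C|P+\tau|$. Thus $|P+\tau|\geq c(1+r)^2$ and, locally uniformly in $P$,
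\begin{equation}\label{eq:decay}
|k_P|+r|\nabla_zk_P|+r^2|\partial_tk_P|\leq C(1+r)^{-2n-2}\in L^2(\Hn).
\end{equation}
In particular $k_P\in\CR^2(\Hn)$. For affine $P$, these are the Cauchy--Szeg\H{o} kernels up to a constant.

\begin{lem}\label{lem:density}
As $P$ ranges over any nonempty open subset of $\cP$, the functions $k_P$ span a dense subspace of $\CR^2(\Hn)$.
\end{lem}

\begin{proof}
Let $f\in\CR^2(\Hn)$ be orthogonal to these functions. By \eqref{eq:decay}, $P\mapsto\langle k_P,f\rangle$ is holomorphic, so it vanishes on all of $\cP$.

Write the Fourier transform of $f$ in $t$ as $e^{-\xi|z|^2}F_\xi(z)$. The equations $\ol Z_jf=0$ say that $F_\xi$ is entire for almost every $\xi$. For almost every $\xi<0$ it also lies in $L^2(\C^n)$, and so is zero. Take $P=s-2\ol a\cdot z$ with $a\in\C^n$ and $s>|a|^2$. Then $P\in\cP$ and $n!\,k_P=\int_0^\infty\xi^ne^{-\xi(P+|z|^2)}e^{i\xi t}\,d\xi$. Parseval's identity and the mean value property about $a$ give
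\[
0=n!\,\langle f,k_P\rangle=\int_0^\infty\xi^ne^{-s\xi}\int_{\C^n}F_\xi(z)\,e^{-2\xi\ol a\cdot(z-a)}e^{-2\xi|z-a|^2}\,dz\,d\xi
=\Bigl(\frac\pi2\Bigr)^{n}\int_0^\infty F_\xi(a)e^{-s\xi}\,d\xi.
\]
The integrals converge absolutely by Cauchy--Schwarz. Since the Laplace transform is injective, for each $a$ we get $F_\xi(a)=0$ for almost every $\xi$. Hence $f=0$.
\end{proof}

\subsection{Compact submanifolds have a peak function}

\begin{lem}\label{lem:peak}
Let $M\subset\C^N_\zeta$ be a compact CR submanifold, and let $x_0\in M$ maximize $|\zeta|$. Then $x_0$ is strongly pseudoconvex. Moreover, there are complex affine maps $\psi\colon\C^N\to\C$ and $A\colon\C^N\to\C^n$, and a holomorphic quadratic form $q$, such that $\real\psi\geq c|\zeta-x_0|^2$ on $M$ and, in the coordinates of Lemma \ref{lem:fs},
\[
A=z+O(r^2),\qquad \psi=\tau+q(z)+O(r^3),\qquad |z|^2+\real q(z)\geq c|z|^2.
\]
\end{lem}

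\begin{proof}
Start with $\psi=2(|x_0|^2-\ol x_0\cdot\zeta)$, so that $\psi(x_0)=0$ and $\real\psi\geq|\zeta-x_0|^2$ on $M$. Then $\real\psi|_M$ has a nondegenerate minimum at $x_0$, and $\theta=d(\psi|_M)(x_0)$ is purely imaginary. It annihilates $T_{0,1}M$, and therefore also $T_{1,0}M$. If $L$ is a section of $T_{1,0}M$ with $L(x_0)\neq0$, then $\ol L\psi=0$ gives
\[
\theta([\ol L,L])=\real\bigl([\ol L,L]\psi\bigr)(x_0)=(\ol LL+L\ol L)(\real\psi)(x_0)>0.
\]
So $x_0$ is strongly pseudoconvex.

At $x_0$, the $\partial_{z_j}$ are independent vectors of $T_{1,0}\C^N$. Choose $A$ with $A(x_0)=0$ and $\partial_{z_j}A_k(x_0)=\delta_{jk}$. Since $\partial_{\ol z_j}A_k(x_0)=0$ automatically, $A=z+O(r^2)$.

By the properties of $\theta$, we have $\psi=\gamma\tau+q+O(r^3)$, where $\gamma$ is real and $q$ is a quadratic form in $(z,\ol z)$. From $0=\ol L_j\psi=\partial_{\ol z_j}q+O(r^2)$ we see that $q$ is holomorphic. The lower bound on $\real\psi$ gives $\gamma|z|^2+\real q(z)\geq c|z|^2$. As $q(iz)=-q(z)$, this forces $\gamma>0$, and we divide $\psi$ and $q$ by $\gamma$.
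\end{proof}

\section{Proof of Theorem \ref{thm:intro}}\label{sec:proof}

Let $x_0$ be the given point in case (a), and the point of Lemma \ref{lem:peak} in case (b). Identify the chart $\Omega$ of Lemma \ref{lem:fs} with a neighborhood of $0$ in $\Hn$; in case (a), take $\Omega\subset B$. Fix $\chi\in C_c^\infty(\Omega)$ with $0\leq\chi\leq1$ and $\chi=1$ near $x_0$. For $f$ on $\Hn$ and $\lambda\geq1$, define a function on $M$ by
\[
J_\lambda f=\lambda^{n+1}\chi\cdot(f\circ\Phi_\lambda).
\]
All limits are taken as $\lambda\to\infty$. Since $\nu=\sigma$ on $\Omega$, a change of variables gives
\begin{equation}\label{eq:J}
\|J_\lambda f\|_p\leq\lambda^{(n+1)(1-2/p)}\|f\|_p,\qquad\text{and}\qquad
\langle J_\lambda f,J_\lambda g\rangle\to\langle f,g\rangle\quad\text{for }f,g\in L^2.
\end{equation}
Also, $J_\lambda f\to0$ weakly in $L^2(M)$ for $f\in L^2$. Indeed, by density we may take $f$ compactly supported, and then $\supp J_\lambda f$ shrinks to $x_0$.

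If $f$ is smooth and $Df:=|f|+r|\nabla_zf|+r^2|\partial_tf|$ lies in $L^2$, then
\begin{equation}\label{eq:commute}
\|L_jJ_\lambda f-\lambda J_\lambda Z_jf\|_2\leq C\|Df\|_2,\qquad
\|\ol L_jJ_\lambda f-\lambda J_\lambda\ol Z_jf\|_2\leq C\|Df\|_2.
\end{equation}
To see this, note that the first difference equals $\lambda^{n+1}\bigl((L_j\chi)\,f\circ\Phi_\lambda+\chi E_j(f\circ\Phi_\lambda)\bigr)$. By Lemma \ref{lem:fs} and $\lambda r=r\circ\Phi_\lambda$, its modulus is at most $C\lambda^{n+1}(Df)\circ\Phi_\lambda$. The second bound follows by conjugation.

\emph{We claim that every $f\in L^2(\Hn)$ satisfies}
\begin{equation}\label{eq:claim}
\|\Sz J_\lambda f-J_\lambda\Sz_nf\|_2\to0.
\end{equation}
The claim implies the theorem. Let $f\in L^2\cap L^p(\Hn)$ and $g\in C_c(\Hn)$, and let $p'$ be the exponent conjugate to $p$. We may assume $N_p(M,\nu)<\infty$. The powers of $\lambda$ that \eqref{eq:J} assigns to $p$ and $p'$ cancel, so
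\[
|\langle\Sz_nf,g\rangle|=\lim|\langle J_\lambda\Sz_nf,J_\lambda g\rangle|=\lim|\langle\Sz J_\lambda f,J_\lambda g\rangle|\leq N_p(M,\nu)\|f\|_p\|g\|_{p'}.
\]
Taking the supremum over $g$ gives $\|\Sz_nf\|_p\leq N_p(M,\nu)\|f\|_p$, including for $p=1$ and $p=\infty$.

It remains to prove the claim. The operators in \eqref{eq:claim} have norm at most $2$, so the functions $f$ satisfying it form a closed subspace. By the definition of CR functions, the $Z_j\varphi$ with $\varphi\in C_c^\infty(\Hn)$ span a dense subspace of $\CR^2(\Hn)^\perp$. In view of Lemma \ref{lem:density}, it suffices to treat $f=Z_j\varphi$, and $f=k_P$ for $P$ in some nonempty open subset of $\cP$.

\medskip
\noindent\emph{Step 1: $f=Z_j\varphi$.} Here $\Sz_nf=0$. Put $u=J_\lambda\varphi\in C_c^\infty(\Omega)$. The formal adjoint of $\ol L_j$ is $-L_j-m_j$ for a smooth function $m_j$, so $L_ju+m_ju$ is orthogonal to $\CR^2(M)$. Thus $\|\Sz L_ju\|_2\leq C\|u\|_2$, and \eqref{eq:commute} gives
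\[
\lambda\|\Sz J_\lambda f\|_2\leq\|\Sz L_ju\|_2+C\|D\varphi\|_2=O(1).
\]

\medskip
\noindent\emph{Step 2: $f=k_P$ in case \textup{(a)}.} Here $\Sz_nf=f$, so we must show that $(1-\Sz)u_\lambda\to0$, where $u_\lambda=J_\lambda k_P\in C_c^\infty(B)$. Since $\ol Z_jk_P=0$, the estimates \eqref{eq:decay} and \eqref{eq:commute} show that $\|u_\lambda\|_2^2+\|\ol\partial_bu_\lambda\|_2^2$ is bounded. By property C, the functions $1_B(1-\Sz)u_\lambda$ stay in a compact subset of $L^2(B)$. As $u_\lambda$ is bounded and tends weakly to $0$,
\[
\|(1-\Sz)u_\lambda\|_2^2=\langle1_B(1-\Sz)u_\lambda,u_\lambda\rangle\to0.
\]
This completes case (a).

\medskip
\noindent\emph{Step 3: $f=k_P$ in case \textup{(b)}.} It is enough to find $h_\lambda\in\CR^2(M)$ with $\|h_\lambda-J_\lambda k_P\|_2\to0$. Take $\psi$, $A$, $q$ from Lemma \ref{lem:peak}. Then $1+q\in\cP$. For $P\in\cP$ near $1+q$, set
\[
\Psi_\lambda=\lambda^2\psi+(P-q)(\lambda A),\qquad h_\lambda=\lambda^{n+1}\Psi_\lambda^{-n-1}.
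\]
On $M$ we have $|A|^2\leq C|\psi|$, and $|1+\lambda^2\psi|\geq\frac12(1+\lambda^2|\psi|)$ because $\real\psi\geq0$. So, once the coefficients of $P-q-1$ are small enough (independently of $\lambda$),
\begin{equation}\label{eq:lower}
|\Psi_\lambda|\geq\tfrac14(1+\lambda^2|\psi|)\quad\text{on }M.
\end{equation}
As $\Psi_\lambda$ is a holomorphic polynomial, it follows that $h_\lambda\in\CR^2(M)$.

On $M$, the function $\psi$ vanishes only at $x_0$, so \eqref{eq:lower} gives $\|(1-\chi)h_\lambda\|_2=O(\lambda^{-n-1})$. The function $\tau+q$ is homogeneous of degree two under $\Phi_\lambda$ and vanishes only at $0$, so also $|\psi|\geq cr^2$ on $\supp\chi$. Finally,
\[
\|\chi h_\lambda-J_\lambda k_P\|_2^2=\int_{\Hn}(\chi\circ\Phi_{1/\lambda})^2\,\bigl|(\Psi_\lambda\circ\Phi_{1/\lambda})^{-n-1}-(P+\tau)^{-n-1}\bigr|^2\,d\sigma.
\]
By Lemma \ref{lem:peak}, $\Psi_\lambda\circ\Phi_{1/\lambda}\to P+\tau$ pointwise. By \eqref{eq:decay} and \eqref{eq:lower}, the integrand is at most $C(1+r)^{-4n-4}$. The integral therefore tends to $0$ by dominated convergence. This proves \eqref{eq:claim} in case (b), and with it the theorem.\qed

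\end{document}
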